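\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem,geometry,hyperref}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Lie}[1]{\mathfrak{#1}}
\newcommand{\so}{\Lie{so}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Unitary representations of $K(E_n)$]{Finite-dimensional unitary representations of the maximal compact subalgebra of $E_{10}$ and of the higher $E_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximal compact subalgebra $K(E_n)$ is the part of the split real Kac--Moody algebra $E_n$ fixed by the Chevalley involution. For every $n\geq 10$, we classify its finite-dimensional unitary representations: all of them factor through the image of the Dirac representation. In particular, $\so(32)$ is the only non-zero compact quotient of $K(E_{10})$, and $\Lie{su}(32)$ is the only one of $K(E_{11})$. For an irreducible representation, unitarity is also equivalent to complete reducibility under $K(E_9)$, and to finiteness of the action of the lifted Weyl group. The proof rests on a factorisation of the matrix coefficients of ladder operators.
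\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

This article determines the finite-dimensional unitary representations of the maximal compact subalgebra $K(E_n)$ of the split real Kac--Moody algebra $E_n$, for all $n\geq 10$. The answer was available for $n\leq 9$. In indefinite type, the literature describes individual representations and the class of generalised spin representations~\cite{HKL}, in which the eigenvalues of the generators are prescribed. We make no assumption on the eigenvalues.

The algebra $K(E_n)$ has a short presentation, due to Berman~\cite{Berman}, and a definite invariant form. For $n\geq 9$ it is infinite-dimensional and is not a Kac--Moody algebra, so the usual highest weight theory does not apply. Interest in it comes largely from supergravity, where the supersymmetry parameter and the gravitino carry finite-dimensional representations of $K(E_{10})$~\cite{dBHP,DKN}. The series splits into three ranges.
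\begin{enumerate}
\item For $n\leq 8$, it is a compact Lie algebra of finite dimension.
\item For $n=9$, it is an algebra of equivariant loops. Its irreducible finite-dimensional representations are tensor products of evaluation representations~\cite{NSS}, and the unitary ones come in continuous families.
\item For $n\geq 10$, it is of indefinite type and has no loop realisation.
\end{enumerate}
We treat the range (iii).

In that range, the first example is the Dirac representation. Hainke, K\"ohl and Levy~\cite{HKL} generalised it to all symmetrisable types and showed that its image is compact. The vector-spinor of supergravity was followed by representations of spin $5/2$ and $7/2$, found by Kleinschmidt and Nicolai~\cite{KN} and analysed further by Lautenbacher and K\"ohl~\cite{LK}. Already the vector-spinor of $K(E_{10})$ has the non-compact image $\so(288,32)$; see the survey~\cite{KNV}, which also stresses how little is known about the representation theory in general. These works leave open whether $K(E_{10})$ has any compact quotient other than the image $\so(32)$ of the Dirac representation. We show that it has none, and prove the same for every $K(E_n)$ with $n\geq 10$.

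The strategy resembles that of De Bie, Langlois-R\'emillard, Oste and Van der Jeugt~\cite{DLOV}. Their Dunkl--Dirac symmetry algebra also carries a double covering of a reflection group and lacks a triangular decomposition. They pass to a subalgebra with ladder operators, factorise the coefficients of those operators, and read the constraints for finite dimension and unitarity from the factors. Here the subalgebra is $K(E_9)$, and the factorisation comes from the Frenkel--Kac construction~\cite{FK} in place of a Casimir identity. The constraint so obtained is a level one case of the integrability condition for conformal blocks~\cite{TUY,HK}. Closely related is the work of K\"onig~\cite{Koenig}, who described the quotients of the basic module that are representations of the parabolic algebras of~\cite{KKLN}.

The article is organised as follows. Section~\ref{sec:alg} introduces the algebras and the Dirac quotient. Section~\ref{sec:ladder} constructs the ladder operators and proves the factorisation (Proposition~\ref{prop:factor}). Section~\ref{sec:reps} states the classification (Theorem~\ref{thm:ten} for $n=10$ and Theorem~\ref{thm:higher} for $n\geq 11$), outlines the proofs in Subsection~\ref{ssec:idea}, and gives them in Subsections~\ref{ssec:ten} and~\ref{ssec:higher}. Section~\ref{sec:examples} treats the remaining irreducible representations and the example of the vector-spinor. Appendix~\ref{app:short} contains a lemma on Lie algebras with an $\so(32)$ subalgebra, which is needed for $n\geq 11$.

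\section{The maximal compact subalgebra of $E_n$}\label{sec:alg}

This section fixes the notation and recalls the Dirac representation. Our reference for Kac--Moody algebras is~\cite{Kac}. Unless stated otherwise, representations are complex and finite-dimensional.

\subsection{Generators and real roots}

Let $n\geq 9$. Label the Dynkin diagram of $E_n$ so that the nodes $1,\dots,8$ form $E_8$ and the long leg ends with $8,9,\dots,n$, in this order. Let $\Lie g_n$ be the complex Lie algebra with Chevalley--Serre generators $e_i,f_i,h_i$ and simple roots $\alpha_i$, normalised by $(\alpha_i,\alpha_i)=2$. The Chevalley involution $\omega$ exchanges $e_i$ and $-f_i$. Its fixed subalgebra $\Lie k_n$ is generated by the elements $X_i=e_i-f_i$, with defining relations~\cite{Berman}
\begin{equation}\label{eq:berman}
[X_i,[X_i,X_j]]=-X_j\quad\text{if $i,j$ are adjacent},\qquad [X_i,X_j]=0\quad\text{otherwise}.
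\end{equation}
The real Lie algebra generated by the $X_i$ is $K(E_n)$, and its representations are those of $\Lie k_n$. By~\eqref{eq:berman}, $\Lie k_n$ is perfect. For $m\leq n$ we regard $\Lie k_m$ as a subalgebra of $\Lie k_n$.

The automorphisms $r_i=\exp(\frac{\pi}{2}\ad X_i)$ of $\Lie g_n$ lift the simple reflections and commute with $\omega$. For each real root $\alpha$, the group they generate carries $e_1$ to a root vector $e_\alpha$, unique up to sign. Put $J_\alpha=e_\alpha+\omega(e_\alpha)$. Then $J_{\alpha_i}=\pm X_i$ and $J_{-\alpha}=\pm J_\alpha$. No root has norm greater than $2$. Hence the root vectors of two real roots $\pm\alpha,\pm\beta$ commute if $(\alpha,\beta)=0$ and generate $\Lie{sl}_3$ if $(\alpha,\beta)=\pm1$. This gives
\begin{align}
[J_\alpha,J_\beta]&=0 &&\text{if }(\alpha,\beta)=0,\label{eq:R0}\\
[J_\alpha,J_\beta]&=\pm J_{\beta-(\alpha,\beta)\alpha},\qquad [J_\alpha,[J_\alpha,J_\beta]]=-J_\beta &&\text{if }(\alpha,\beta)=\pm1.\label{eq:R1}
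\end{align}
In particular, the $r_i$ conjugate all the elements $\pm X_j$ into one another.

\subsection{The Dirac quotient and unitarity}

Let $C_n$ be the real associative algebra generated by $\Gamma_1,\dots,\Gamma_n$, where $\Gamma_i^2=-1$ and $\Gamma_i,\Gamma_j$ anticommute if $i,j$ are adjacent and commute otherwise. It is a Clifford algebra of dimension $2^n$. The assignment $\sigma(X_i)=\Gamma_i/2$ satisfies~\eqref{eq:berman}. We call $\Lie d_n=\sigma(K(E_n))$ the \emph{Dirac quotient}. It is compact and semisimple, and its type was computed by Horn and K\"ohl in the appendix of~\cite{HKL}:
\begin{equation}\label{eq:table}
\begin{array}{c|l}
n \bmod 8 & \Lie d_n\\ \hline\hline
0,\ 2 & \so(2^{n/2})\\
1 & \so(2^{(n-1)/2})\oplus\so(2^{(n-1)/2})\\
3,\ 7 & \Lie{su}(2^{(n-1)/2})\\
4,\ 6 & \Lie{sp}(2^{(n-2)/2})\\
5 & \Lie{sp}(2^{(n-3)/2})\oplus\Lie{sp}(2^{(n-3)/2})
\end{array}
\end{equation}
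Here $\Lie{sp}(m)$ is the compact form of rank $m$. For $n=10$, the algebra $C_{10}$ is that of real $32\times32$ matrices, and the resulting action of $\Lie k_{10}$ on $T=\CC^{32}$ is the Dirac representation.

A representation \emph{factors through $\Lie d_n$} if it vanishes on $\ker\sigma$. It is \emph{unitary} if some positive definite Hermitian form makes all the $X_i$ skew-Hermitian. The following criterion is from~\cite{HKL}.

\begin{lemma}\label{lem:spin}
If $\rho(X_i)^2=-1/4$ for all $i$, then $\rho$ factors through $\Lie d_n$.
\end{lemma}
\begin{proof}
For adjacent $i,j$, relation~\eqref{eq:berman} becomes $\rho(X_i)\rho(X_j)\rho(X_i)=\rho(X_j)/4$, so $\rho(X_i)$ and $\rho(X_j)$ anticommute. The operators $2\rho(X_i)$ therefore define a representation of $C_n$.
\end{proof}

\section{The affine subalgebra and its ladder operators}\label{sec:ladder}

We now study $\Lie a=\Lie k_9$ and the $\Lie a$-module generated by the tenth generator. The outcome is Corollary~\ref{coro:points}: an irreducible quotient of this module can only involve evaluation at $t=\pm1$.

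\subsection{Loop realisation and ladder operators}

Let $\Lie e$ be the complex simple Lie algebra $E_8$. Denote by $\Lie h$ its Cartan subalgebra, identified with its dual, by $\Lambda$ its root lattice and by $\omega_0$ its Chevalley involution. Choose root vectors with $\omega_0(E_\gamma)=-E_{-\gamma}$ and $[E_\gamma,E_{-\gamma}]=\gamma$. We have $\Lie g_9=\Lie e[t,t^{-1}]\oplus\CC K$. Writing $a(m)=a\otimes t^m$, the involution is given by $\omega(a(m))=\omega_0(a)(-m)$ and $\omega(K)=-K$~\cite[Ch.~7]{Kac}. Thus $\Lie a$ is the algebra of $\Lie e$-valued Laurent polynomials satisfying $a(t^{-1})=\omega_0(a(t))$. It is spanned by
\begin{equation}
A_m(\gamma)=E_\gamma(m)-E_{-\gamma}(-m),\qquad H_m(\xi)=\xi(m)-\xi(-m),
\end{equation}
with $m\in\ZZ$, $\gamma$ a root of $\Lie e$ and $\xi\in\Lie h$. If $\delta$ is the null root, then $A_m(\gamma)=\pm J_{\gamma+m\delta}$. The $H_m(\xi)$ commute with one another, and
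\begin{equation}\label{eq:onsager}
[H_m(\xi),A_l(\gamma)]=(\xi,\gamma)\big(A_{l+m}(\gamma)-A_{l-m}(\gamma)\big),\qquad [A_0(\gamma),A_m(\gamma)]=H_m(\gamma).
\end{equation}

Evaluation at $t\neq\pm1$ maps $\Lie a$ onto $\Lie e$, and evaluation at $t=\pm1$ maps it onto $\Lie e^{\omega_0}\simeq\so(16)$. Since $\Lie a$ is perfect, the classification for equivariant map algebras takes the following form.

\begin{theorem}[Neher, Savage and Senesi~\cite{NSS}]\label{thm:NSS}
Every irreducible finite-dimensional $\Lie a$-module is a tensor product
\begin{equation}\label{eq:eval}
U=U_+\otimes U_-\otimes U_1\otimes\dots\otimes U_r,\qquad r\geq0.
\end{equation}
Here $U_\pm$ is an irreducible $\so(16)$-module evaluated at $\pm1$, each $U_j$ is a non-trivial irreducible $\Lie e$-module evaluated at $t_j\in\CC^\times$, and the $2r+2$ numbers $\pm1$, $t_j^{\pm1}$ are distinct.
\end{theorem}

On the module~\eqref{eq:eval}, let $L_j(\gamma)$ be the action of $E_\gamma$ on the factor $U_j$, and let $B_\pm(\gamma)$ be the action of $E_\gamma-E_{-\gamma}$ on $U_\pm$. The $L_j(\gamma)$ are ladder operators for the commuting family $H_m(\xi)$:
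\begin{equation}
[H_m(\xi),L_j(\gamma)]=(\xi,\gamma)(t_j^m-t_j^{-m})L_j(\gamma).
\end{equation}
The real root generators decompose as
\begin{equation}\label{eq:Aladder}
A_m(\gamma)=B_+(\gamma)+(-1)^mB_-(\gamma)+\sum_{j=1}^r\big(t_j^mL_j(\gamma)-t_j^{-m}L_j(-\gamma)\big).
\end{equation}

\subsection{The basic module and the factorisation}

Let $V\subset\Lie g_{10}$ be the $\Lie g_9$-module generated by $f_{10}$. It is an integrable highest weight module of level one, and hence is the basic module~\cite[Cor.~10.4]{Kac}. By the Frenkel--Kac theorem (\cite{FK}, \cite[\S14.8]{Kac}), it is the free module over the symmetric algebra of $\bigoplus_{m>0}\Lie h(-m)$ on vectors $e^\lambda$, $\lambda\in\Lambda$. These vectors are killed by $\Lie h(m)$ for $m>0$, and
\begin{equation}\label{eq:FK}
\sum_{m\in\ZZ}E_\gamma(m)\,e^\lambda\,z^{-m-1}=c\,z^{(\gamma,\lambda)}\exp\Big(\sum_{k>0}\frac{\gamma(-k)}{k}z^k\Big)e^{\lambda+\gamma}
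\end{equation}
for a non-zero constant $c$ depending on $\gamma$ and $\lambda$. Inside $\Lie g_{10}$, the vector $e^\lambda$ belongs to the real root
\begin{equation}\label{eq:beta}
\beta_\lambda=-\alpha_{10}+\lambda-\tfrac12(\lambda,\lambda)\delta,\qquad\text{and}\qquad(\beta_\lambda,\beta_\mu)=2-\tfrac12(\lambda-\mu,\lambda-\mu).
\end{equation}
For $m>0$ we have $\xi(-m)=\xi(m)-H_m(\xi)$. An induction on the degree then shows that
\begin{equation}\label{eq:span}
\text{$V$ is spanned by the monomials in the $H_m(\xi)$ applied to the vectors $e^\lambda$.}
\end{equation}

The next proposition computes a generating series in two ways. One gives a product of linear factors. The other shows that the poles are simple, their residues at $t_j^{\pm1}$ being matrix coefficients of the ladder operators.

\begin{proposition}\label{prop:factor}
Let $U$ be as in~\eqref{eq:eval} and let $\pi:V\to U$ be a map of $\Lie a$-modules. Let $\mu_1,\dots,\mu_r\in\Lambda$, and let $\varphi$ be a linear form on $U$ such that
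\[
\varphi\circ H_m(\xi)=c_m(\xi)\,\varphi,\qquad c_m(\xi)=\sum_{j=1}^r(\mu_j,\xi)(t_j^m-t_j^{-m}).
\]
For a root $\gamma$ and $\lambda\in\Lambda$, put $y(z)=\exp\big(\sum_{k>0}\gamma(-k)z^k/k\big)e^\lambda$ and $F(z)=\varphi(\pi(y(z)))$. Then
\begin{equation}\label{eq:factor}
F(z)=\frac{\varphi(\pi(e^\lambda))}{1-z^2}\prod_{j=1}^r\left(\frac{1-t_jz}{1-t_j^{-1}z}\right)^{(\mu_j,\gamma)},
\end{equation}
and all the poles of this rational function in $\CC$ are simple.
\end{proposition}
\begin{proof}
For $m>0$, the relation $[\gamma(m),\gamma(-m)]=2mK$ gives $\gamma(m)y(z)=2z^my(z)$. Therefore
\[
z\,y'(z)=\sum_{m>0}z^m\gamma(-m)y(z)=\sum_{m>0}\big(2z^{2m}-z^mH_m(\gamma)\big)y(z).
\]
Applying $\varphi\circ\pi$ yields $zF'(z)=\sum_{m>0}\big(2z^{2m}-c_m(\gamma)z^m\big)F(z)$. The solution with constant term $\varphi(\pi(e^\lambda))$ is~\eqref{eq:factor}.

By~\eqref{eq:FK}, the coefficient of $z^k$ in $y(z)$ is $c^{-1}E_\gamma(-m)e^{\lambda-\gamma}$, where $m=k+1+(\gamma,\lambda-\gamma)$ and $c$ does not depend on $k$. For large $k$ we have $E_{-\gamma}(m)e^{\lambda-\gamma}=0$, so the coefficient of $z^k$ in $F$ is
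\[
c^{-1}\varphi\big(A_{-m}(\gamma)\,\pi(e^{\lambda-\gamma})\big).
\]
By~\eqref{eq:Aladder}, this is a linear combination of geometric sequences in $k$. Hence $F$ is a polynomial plus a linear combination of fractions $1/(1-sz)$.
\end{proof}

\begin{corollary}\label{coro:points}
If the irreducible module~\eqref{eq:eval} is a quotient of $V$, then $r=0$.
\end{corollary}
\begin{proof}
Let $\pi:V\to U$ be onto and suppose that $r\geq1$. Let $\mu_j$ be the highest weight of $U_j$. Take for $\varphi$ the product of non-zero forms on $U_\pm$ and of the forms on the $U_j$ that extract the highest weight component. It satisfies the hypothesis of Proposition~\ref{prop:factor}, because $H_m(\xi)$ vanishes at $t=\pm1$. By~\eqref{eq:span}, there is a $\lambda$ with $\varphi(\pi(e^\lambda))\neq0$.

Let $\gamma$ be the highest root of $E_8$. All its coefficients on the simple roots are at least $2$, and $\mu_1$ is dominant and non-zero, so $(\mu_1,\gamma)\geq2$. Then~\eqref{eq:factor} has a multiple pole at $z=t_1$, a contradiction.
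\end{proof}

\section{Finite-dimensional unitary representations}\label{sec:reps}

We state the two classification theorems first. The easy implications and a plan of the rest come next, followed by the proofs for $n=10$ and for $n\geq11$.

\begin{theorem}[The case $n=10$]\label{thm:ten}
Let $n=10$. For a finite-dimensional representation $\rho$ of $K(E_n)$, the following are equivalent.
\begin{enumerate}
\item The representation $\rho$ is unitary.
\item The restriction of $\rho$ to $K(E_9)$ is completely reducible.
\item The representation $\rho$ factors through the Dirac quotient $\Lie d_n$.
\item The operators $\exp(\frac\pi2\rho(X_i))$, $1\leq i\leq n$, generate a finite group.
\end{enumerate}
\end{theorem}

\begin{theorem}[The cases $n\geq11$]\label{thm:higher}
Let $n\geq11$. Conditions \textup{(i)--(iv)} are equivalent for every completely reducible finite-dimensional representation $\rho$ of $K(E_n)$.
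\end{theorem}

A unitary representation is completely reducible, and a compact Lie algebra has a faithful unitary representation. The theorems therefore have the following consequence.

\begin{corollary}\label{coro:class}
Let $n\geq10$. The irreducible finite-dimensional unitary representations of $K(E_n)$ are exactly the irreducible representations of the algebra $\Lie d_n$ in~\eqref{eq:table}, composed with $\sigma$. They are indexed by the dominant integral weights of $\Lie d_n$. Every finite-dimensional compact quotient of $K(E_n)$ is a quotient of $\Lie d_n$. The only non-zero one is $\so(32)$ for $n=10$ and $\Lie{su}(32)$ for $n=11$.
\end{corollary}

\subsection{Preliminary results and idea of the proofs}\label{ssec:idea}

\begin{lemma}\label{lem:easy}
For every $n\geq10$, we have \textup{(iii)} $\Rightarrow$ \textup{(i)} $\Rightarrow$ \textup{(ii)} and \textup{(iii)} $\Rightarrow$ \textup{(iv)} $\Rightarrow$ \textup{(ii)}.
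\end{lemma}
\begin{proof}
The first chain holds because $\Lie d_n$ is compact and semisimple.

On $\Lie d_n$, the automorphism $r_i$ is conjugation by $1+\Gamma_i$, which permutes the monomials of $C_n$ up to sign. The elements $\exp(\frac\pi2\sigma(X_i))$ of the simply connected group of $\Lie d_n$ thus generate a group that is finite modulo the centre. The centre is finite, so (iii) implies (iv).

Assume (iv). The operators $\rho(J_\alpha)$ then form a finite set. Fix $\gamma$. By the first relation in~\eqref{eq:onsager} with $m=1$, two consecutive terms of the sequence $\rho(A_l(\gamma))$, $l\in\ZZ$, determine the next term and the previous one. The sequence is therefore periodic. Let $p$ be a period common to all $\gamma$. By the second relation in~\eqref{eq:onsager}, the sequences $\rho(H_l(\xi))$ also have period $p$. Hence $\rho$ vanishes on the elements of $\Lie a$ divisible by $t^p-1$. The quotient of $\Lie a$ by this ideal is a sum of copies of $\Lie e$ and $\so(16)$. It is semisimple, which gives (ii).
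\end{proof}

It remains to prove that (ii) implies (iii). For $n=10$, Corollary~\ref{coro:points} shows that the line spanned by $\rho(J_{\beta_\lambda})$ depends only on $\lambda$ modulo $2\Lambda$. This bounds the dimension of the image by $496=\dim\so(32)$. For $n\geq11$, we decompose the image under this $\so(32)$ and show that only three irreducible modules occur. The generators then act as minuscule coweights, which forces the hypothesis of Lemma~\ref{lem:spin}.

\subsection{Proof of Theorem~\ref{thm:ten}}\label{ssec:ten}

Let $\rho$ be a representation of $\Lie k_{10}$ satisfying (ii), and write $\Lie q=\rho(\Lie k_{10})$. The algebra $\rho(\Lie a)$ is reductive by (ii), and it is perfect. It is therefore semisimple. The map
\[
\pi:V\to\Lie q,\qquad \pi(y)=\rho(y+\omega(y)),
\]
commutes with the action of $\Lie a$. Put $U=\pi(V)$ and $v_\lambda=\pi(e^\lambda)$. Then $v_\lambda$ is a non-zero multiple of $\rho(J_{\beta_\lambda})$.

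\smallskip
\emph{The dimension of $U$.} The module $U$ is completely reducible, and each of its summands is a quotient of $V$. By Corollary~\ref{coro:points}, $\Lie a$ acts on $U$ through the evaluations at $\pm1$. In particular,
\begin{equation}\label{eq:periodic}
H_m(\xi)=0\quad\text{and}\quad A_{m+2}(\gamma)=A_m(\gamma)\qquad\text{on }U.
\end{equation}
By~\eqref{eq:span}, the $v_\lambda$ span $U$.

Fix $\lambda$ and a root $\gamma$, and put $p=(\gamma,\lambda)$. Formula~\eqref{eq:FK} shows that $E_\gamma(m)e^\lambda=0$ for $m\geq-p$, and that $E_\gamma(-p-1)e^\lambda$ is a non-zero multiple of $e^{\lambda+\gamma}$. Using this for $\gamma$ and for $-\gamma$, we find
\[
A_{-p-1}(\gamma)e^\lambda\in\CC^\times e^{\lambda+\gamma},\qquad A_{-p+1}(\gamma)e^\lambda\in\CC^\times e^{\lambda-\gamma}.
\]
With~\eqref{eq:periodic}, this gives $\CC v_{\lambda+\gamma}=\CC v_{\lambda-\gamma}$. The roots generate $\Lambda$, so $\CC v_\lambda$ depends only on the class of $\lambda$ in $\Lambda/2\Lambda$. Hence $\dim U\leq256$.

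\smallskip
\emph{The brackets in $U$.} Each class of $\Lambda/2\Lambda$ contains a vector of norm $0$, $2$ or $4$; these account for $1$, $120$ and $135$ classes respectively. To compute $[v_\lambda,v_\mu]$ up to a scalar, we may thus assume that $\lambda-\mu$ has one of these norms. For norm $0$ the bracket vanishes. For norm $4$ it vanishes by~\eqref{eq:beta} and~\eqref{eq:R0}. For norm $2$, write $\mu=\lambda+\gamma$. Then~\eqref{eq:beta} and~\eqref{eq:R1} give
\begin{equation}\label{eq:bracketU}
[v_\lambda,v_{\lambda+\gamma}]\in\CC^\times\rho\big(J_{\gamma-((\gamma,\lambda)+1)\delta}\big).
\end{equation}
So $[U,U]\subset\rho(\Lie a)$. The space $\rho(\Lie a)+U$ is then a subalgebra containing all the $\rho(X_i)$, and it equals $\Lie q$.

\smallskip
\emph{The dimension of $\rho(\Lie a)$.} The integer $(\gamma,\lambda)$ in~\eqref{eq:bracketU} is arbitrary. Hence $[U,U]$ contains $\rho(X_1),\dots,\rho(X_9)$, and $U$ generates $\Lie q$. Let $\Lie a_0$ be the ideal of elements of $\Lie a$ vanishing at $t=\pm1$. The algebra $\rho(\Lie a_0)$ commutes with $U$, so it is central in $\Lie q$. It lies in the semisimple algebra $\rho(\Lie a)$, so it is zero. Thus $\rho(\Lie a)$ is a quotient of $\so(16)\oplus\so(16)$, and
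\begin{equation}\label{eq:496}
\dim\Lie q\leq240+256=496.
\end{equation}

\smallskip
\emph{Conclusion.} The direct sum of $\rho$ and the Dirac representation also satisfies (ii). Its image has dimension at most $496$ by~\eqref{eq:496}, and it projects onto $\so(32,\CC)$, which has dimension $496$. This projection is therefore injective, which says that $\ker\sigma\subset\ker\rho$. Together with Lemma~\ref{lem:easy}, this proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:higher}}\label{ssec:higher}

Put $\Lie s=\so(T)$, the complexification of $\Lie d_{10}$, and let $J\in\Lie s$ be the image of $X_{10}$. We first choose coordinates on $T$.

For the Dirac representation, equality holds in~\eqref{eq:496}. So $\Lie s=\sigma(\Lie a)\oplus U$ is a symmetric decomposition with $\sigma(\Lie a)\simeq\so(16)\oplus\so(16)$. By the classification of the involutions of $\so(32)$, there is an orthogonal decomposition $T=T_+\oplus T_-$ into subspaces of dimension $16$ such that $\sigma(\Lie a)=\so(T_+)\oplus\so(T_-)$. The element $J$ lies in $U$, so it exchanges $T_+$ and $T_-$, and $J^2=-1/4$.

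Let $u_1,\dots,u_{16}$ be an orthonormal basis of $T_+$. The vectors $u_k'=2Ju_k$ form one of $T_-$. The rotations in the planes $\langle u_k,u_k'\rangle$ span a Cartan subalgebra $\Lie t$ of $\Lie s$, contained in $U$. The weights of $T$ are the $\pm\epsilon_k$, with weight vectors $w_{\pm\epsilon_k}=u_k\mp\ii u_k'$. On a vector of weight $\mu=\sum_k\mu_k\epsilon_k$, the element $J$ acts by $\frac{\ii}{2}\sum_k\mu_k$. Put $\ell(\mu)=\sum_k|\mu_k|$.

Let $S^2_0T$ be the module of traceless symmetric tensors, of dimension $527$. Its $\sigma(\Lie a)$-invariant vectors are the multiples of
\begin{equation}\label{eq:P}
P=\sum_{k}\big(w_{\epsilon_k}^2+w_{-\epsilon_k}^2\big),\qquad\text{and}\qquad J\cdot P=\ii\sum_k\big(w_{\epsilon_k}^2-w_{-\epsilon_k}^2\big).
\end{equation}
We call a finite-dimensional $\Lie s$-module \emph{short} if it is a sum of copies of $\CC$, $\Lambda^2T$ and $S^2_0T$. Equivalently, all its weights are integer vectors with $\ell(\mu)\in\{0,2\}$.

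The next lemma uses the standard argument behind the Cartan--Helgason theorem.

\begin{lemma}\label{lem:527}
Let $N$ be a finite-dimensional $\Lie s$-module generated by a non-zero vector $x$ such that $\sigma(\Lie a)x=0$ and $J^2x=-x$. Then $N\simeq S^2_0T$, with $x$ corresponding to $P$.
\end{lemma}
\begin{proof}
Let $\Lie b=\Lie t\oplus\Lie n$ be the negative Borel subalgebra. The involution of $\Lie s$ is $-1$ on $\Lie t$, so $\Lie s=\Lie b\oplus\sigma(\Lie a)$. Hence $x$ generates $N$ over $\Lie b$, and its image generates $N/\Lie nN$ over $\Lie t$. It follows that each highest weight $\mu$ of $N$ occurs once, and that $x$ has a non-zero component of weight $\mu$.

Take signs $s_1,\dots,s_{16}$ with product $1$. Conjugating $J$ by the element $u_k\mapsto s_ku_k$ of $SO(T_+)$ gives an element $J_s\in\Lie t$, which acts on the weight $\mu$ by $\frac\ii2\sum_ks_k\mu_k$. The connected group of $\sigma(\Lie a)$ fixes $x$, so $J_s^2x=-x$. Therefore $(\sum_ks_k\mu_k)^2=4$ for every such $s$.

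Averaging over $s$ gives $\sum_k\mu_k^2=4$. The dominant integral weights of this norm are $2\epsilon_1$, $\epsilon_1+\epsilon_2+\epsilon_3+\epsilon_4$ and $\frac12(\epsilon_1+\dots+\epsilon_{15}\pm\epsilon_{16})$. Only the first satisfies $(\sum_k\mu_k)^2=4$.
\end{proof}

Now let $\rho$ be a completely reducible representation of $\Lie k_n$ satisfying (ii), and put $\Lie q=\rho(\Lie k_n)$. This algebra is reductive and perfect, so it is semisimple. We may assume that $\Lie q\neq0$. The generators are conjugate, so none of them acts by zero. By Theorem~\ref{thm:ten}, we can identify $\rho(\Lie k_{10})$ with $\Lie s$.

\smallskip
\emph{Generating modules.} For $11\leq a\leq n$, put $\theta_a=\alpha_{11}+\dots+\alpha_a$ and $x_a=\rho(J_{\theta_a})$. The root $\theta_a$ is orthogonal to $\alpha_1,\dots,\alpha_9$, and $(\theta_a,\alpha_{10})=-1$. By~\eqref{eq:R0}, \eqref{eq:R1} and Lemma~\ref{lem:527}, there is a map of $\Lie s$-modules $\phi_a:S^2_0T\to\Lie q$ with $\phi_a(P)=x_a$. Moreover $\phi_a(J\cdot P)=\pm\rho(J_{\alpha_{10}+\theta_a})$. Put
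\[
N=\Lie s+\sum_{a=11}^n\phi_a(S^2_0T).
\]
This module generates $\Lie q$, since $\rho(X_{11})=\pm x_{11}$ and $\rho(X_{a+1})=\pm[x_a,x_{a+1}]$.

\smallskip
\emph{The module $[N,N]$ is short.} Fix $a$ and $b$, and consider the map of $\Lie s$-modules
\[
\Psi:S^2_0T\otimes S^2_0T\to\Lie q,\qquad \Psi(y\otimes y')=[\phi_a(y),\phi_b(y')].
\]
If $a=b$, then $\Psi(P\otimes P)=0$, and $\Psi(P\otimes J\cdot P)=\pm J$ by~\eqref{eq:R1}. If $a\neq b$, then $(\theta_a,\theta_b)=1$ and $(\theta_a,\alpha_{10}+\theta_b)=0$. In that case $\Psi(P\otimes P)=\pm\rho(J_{\theta_b-\theta_a})$, which commutes with $\Lie s$, and $\Psi(P\otimes J\cdot P)=0$.

In both cases, these two vectors have no component of weight $2\epsilon_1-2\epsilon_2$. Write $w=w_{\epsilon_1}$ and $w'=w_{-\epsilon_2}$. By~\eqref{eq:P}, $\Psi$ kills both the sum and the difference of $w^2\otimes w'^2$ and $w'^2\otimes w^2$. So $\Psi(w^2\otimes w'^2)=0$.

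The group $SO(T)$ is transitive on ordered bases of isotropic planes. By continuity and polarisation, $\Psi$ vanishes on $S^2\Pi\otimes S^2\Pi$ for every isotropic subspace $\Pi\subset T$. Every weight vector of $S^2_0T\otimes S^2_0T$ with $\ell(\mu)=4$ is a sum of tensors of this kind. The image of $\Psi$ is thus short. Since also $[\Lie s,N]\subset N$, the module $[N,N]$ is short.

\smallskip
\emph{The simple quotients.} By Proposition~\ref{prop:short}, the whole of $\Lie q$ is short. Hence $\ad J$ is diagonalisable on $\Lie q$, with eigenvalues in $\{0,\pm\ii\}$.

Let $\Lie q_1$ be a simple quotient of $\Lie q$. The images of the $\pm X_i$ in $\Lie q_1$ are conjugate under inner automorphisms, and so they are non-zero. Thus $\Lie s$ embeds in $\Lie q_1$, which has rank at least $16$ and is classical. The element $-\ii J$ is conjugate in $\Lie q_1$ to a minuscule coweight. We examine its eigenvalues on the natural module.
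\begin{itemize}
\item In $\Lie{sl}_m$, there are two eigenvalues, differing by $1$. As $J$ is conjugate to $-J$, they are $\pm1/2$.
\item In $\Lie{sp}_{2m}$, they are $\pm1/2$.
\item In $\so_m$, either they are $\pm1/2$, or they are $1,-1,0,\dots,0$.
\end{itemize}
The last possibility does not occur. Indeed, take a Cartan subalgebra of $\so_m$ containing $\Lie t$. The conjugates of $J$ in it would be the elements of a basis and their negatives, so $\Lie t$ would contain at most $32$ of them. But $\Lie t$ contains the $2^{15}$ conjugates $J_s$.

On the natural module of $\Lie q_1$, every $X_i$ therefore squares to $-1/4$. By Lemma~\ref{lem:spin}, the map $\Lie k_n\to\Lie q_1$ vanishes on $\ker\sigma$. This holds for every simple quotient of the semisimple algebra $\Lie q$, so $\rho$ satisfies (iii). Lemma~\ref{lem:easy} completes the proof.\qed

\section{The non-unitary representations and the vector-spinor}\label{sec:examples}

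Read in the other direction, the theorems constrain every irreducible representation that does not come from the Dirac quotient.

\begin{corollary}
Let $n\geq10$, and let $\rho$ be an irreducible finite-dimensional representation of $K(E_n)$ that does not factor through $\Lie d_n$. Then the real Lie algebra $\rho(K(E_n))$ is semisimple and non-compact, and every non-zero invariant Hermitian form is indefinite. The restriction of $\rho$ to $K(E_9)$ is not completely reducible, and the operators $\exp(\frac\pi2\rho(X_i))$ generate an infinite group.
\end{corollary}
\begin{proof}
The image is perfect and acts irreducibly, so it is semisimple. A non-zero invariant form is non-degenerate by irreducibility. The remaining claims are the negations of (i), (ii) and (iv).
\end{proof}

The vector-spinor of $K(E_{10})$ shows how the conditions fail. Its space is the tensor product of the Cartan subalgebra of $E_{10}$ with $T$. In the form given in~\cite{KN}, the real root generators act by
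\[
\rho(J_\alpha)=\pm\big(\tfrac12-\alpha\,(\alpha,\cdot)\big)\otimes\Gamma(\alpha),
\]
where $\Gamma(\alpha)$ is a monomial in the $\Gamma_i$ that depends only on $\alpha$ modulo $2$. The operators $\rho(A_m(\gamma))$ therefore grow quadratically with $m$. They are not combinations of geometric sequences as in~\eqref{eq:Aladder}, and the argument for simple poles in Proposition~\ref{prop:factor} no longer applies.

The bound $n\geq10$ is sharp. For each $t\neq\pm1$ on the unit circle, evaluation at $t$ maps $K(E_9)$ onto the compact form of $E_8$, which is not a quotient of $\Lie d_9$. By Theorem~\ref{thm:ten}, a representation of $K(E_9)$ with such a factor never appears in the restriction of a finite-dimensional unitary representation of $K(E_{10})$.

\section{Concluding remarks}

For all $n\geq10$, we have listed the finite-dimensional unitary representations of $K(E_n)$ and its compact quotients. The continuous families present for $K(E_9)$ disappear as soon as the tenth node is added, and only the Dirac quotient remains.

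Two properties of $E_8$ were essential: it has no minuscule weight, and every class of its lattice modulo $2$ has a representative of norm at most $4$. For the other simply laced over-extended algebras, Proposition~\ref{prop:factor} holds with the same proof, but it allows minuscule weights at the points $t_j$. We do not know whether these occur in unitary representations.

Two further questions are not settled here. The first is the classification of the irreducible finite-dimensional representations that are not unitary, for which $K(E_9)$ no longer acts semisimply. The second is whether Corollary~\ref{coro:class} extends to unitary representations by bounded operators on infinite-dimensional Hilbert spaces.

\appendix

\section{Lie algebras generated by short modules}\label{app:short}

We keep the notation of Subsection~\ref{ssec:higher}. The letters $\eta,\eta',\kappa$ denote weights of $T$. The support of a weight is the set of indices $k$ with $\mu_k\neq0$. The proof below relies on the choice of an unused index, a device familiar from the theory of root-graded Lie algebras~\cite{ABG}.

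\begin{proposition}\label{prop:short}
Let $\Lie q$ be a finite-dimensional Lie algebra containing $\Lie s=\so(32,\CC)$. Suppose that $\Lie q$ is generated by a short submodule $N$ without non-zero invariant vectors, and that $[N,N]$ is short. Then $\Lie q$ is short.
\end{proposition}

\begin{proof}
Let $F_p$ be the span of the brackets of at most $p$ elements of $N$. It is a submodule, and we have $F_{p+1}=F_p+[F_p,N]$ and $[F_p,F_{p'}]\subset F_{p+p'}$. The module $F_2$ is short. Assume that $F_j$ is short for some $j\geq2$. We show that $F_{j+1}$ is short.

For $p\leq j$, a \emph{$p$-pair} is a pair of non-trivial irreducible submodules $A\subset F_{p'}$ and $B\subset F_{p''}$ with $p'+p''\leq p$. Identify $A$ and $B$ with $\Lambda^2T$ or $S^2_0T$ inside $\End T=T\otimes T$. By the first fundamental theorem of invariant theory, a map of modules from $A\otimes B$ to $\CC$, $\Lambda^2T$ or $S^2_0T$ is a multiple of the corresponding component of the matrix product. As $[A,B]$ is short, there is a map of modules $\psi:\End T\to\Lie q$ such that $[a,b]=\psi(ab)$. This has two consequences.
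\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\ell(\mu)=2$, and let the support of $\kappa$ be disjoint from that of $\mu$. Then $[A,B]_\mu$ is spanned by the spaces $[A_{\eta+\kappa},B_{\eta'-\kappa}]$ with $\eta+\eta'=\mu$. Indeed, the product of $w_\eta\otimes w_\kappa\pm w_\kappa\otimes w_\eta$ and $w_{-\kappa}\otimes w_{\eta'}\pm w_{\eta'}\otimes w_{-\kappa}$ is a non-zero multiple of $w_\eta\otimes w_{\eta'}$.
\item Let $d\in[A,B]$ be a non-zero invariant vector, and let $\tau=\epsilon_k+\epsilon_l$ with $k\neq l$. Then there are $a\in A_\tau$ and $b\in B_{-\tau}$ such that $[a,b]=d+h$, where $h$ lies in the sum of the non-trivial irreducible submodules of $[A,B]$. Indeed, $A\simeq B$ in this case, and $\tr(ab)\neq0$ for all non-zero such $a$ and $b$.
\end{enumerate}

\smallskip
\emph{Removal of the invariants.} Let $G_p$ be the sum of $N$ and of the modules $[A,B]$ over all $p$-pairs. We claim that $F_p=G_p$ for $p\leq j$. This is clear for $p=1$. Assume it for $p-1$. It suffices to show that $[d,N]\subset G_p$ for every invariant $d\in F_{p-1}$.

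Since $N$ has no invariants, we may suppose that $d\in[A,B]$ for a $(p-1)$-pair. Let $c\in N$ have a non-zero weight $\nu$. Apply (b) with a $\tau$ whose support is disjoint from that of $\nu$. The vectors $[a,c]$ and $[b,c]$ lie in $F_j$ and have weights with $\ell=4$, so they vanish. Hence $[[a,b],c]=0$, and $[d,c]=-[h,c]\in G_p$. The vectors $c$ generate $N$ as a module and $\ad d$ commutes with $\Lie s$, so the claim follows.

\smallskip
\emph{The inductive step.} The weights of $[F_j,N]$ are integer vectors with $\ell\in\{0,2,4\}$. We must show that $[u,c]=0$ whenever $u\in(F_j)_\mu$, $c\in N_\nu$ and $\ell(\mu+\nu)=4$. This holds for $u\in N$ by hypothesis.

Choose $\kappa$ with support disjoint from those of $\mu$ and $\nu$. By the claim and (a), it remains to treat $u=[a,b]$, where $a,b\in F_{j-1}$ have weights $\eta+\kappa$ and $\eta'-\kappa$, and $\eta+\eta'=\mu$. Since $\ell(\mu+\nu)=4$, we have
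\[
\ell(\eta+\kappa+\nu)=\ell(\eta'-\kappa+\nu)=4.
\]
The vectors $[a,c]$ and $[b,c]$ of the short module $F_j$ are therefore zero, and the Jacobi identity gives $[u,c]=0$. So $F_{j+1}$ is short. By induction, so is $\Lie q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG} B.~Allison, G.~Benkart and Y.~Gao. Lie algebras graded by the root systems $BC_r$, $r\geq2$. \emph{Mem. Amer. Math. Soc.} 158(751), 2002.

\bibitem{Berman} S.~Berman. On generators and relations for certain involutory subalgebras of Kac--Moody Lie algebras. \emph{Comm. Algebra} 17:3165--3185, 1989.

\bibitem{DKN} T.~Damour, A.~Kleinschmidt and H.~Nicolai. Hidden symmetries and the fermionic sector of eleven-dimensional supergravity. \emph{Phys. Lett. B} 634:319--324, 2006.

\bibitem{DLOV} H.~De Bie, A.~Langlois-R\'emillard, R.~Oste and J.~Van der Jeugt. Finite-dimensional representations of the symmetry algebra of the dihedral Dunkl--Dirac operator. arXiv:2010.03381.

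\bibitem{dBHP} S.~de Buyl, M.~Henneaux and L.~Paulot. Extended $E_8$ invariance of 11-dimensional supergravity. \emph{J. High Energy Phys.} 02:056, 2006.

\bibitem{FK} I.~B. Frenkel and V.~G. Kac. Basic representations of affine Lie algebras and dual resonance models. \emph{Invent. Math.} 62:23--66, 1980.

\bibitem{HKL} G.~Hainke, R.~K\"ohl and P.~Levy. Generalized spin representations. With an appendix by M.~Horn and R.~K\"ohl. \emph{M\"unster J. Math.} 8:181--210, 2015.

\bibitem{HK} J.~Hong and S.~Kumar. Conformal blocks for Galois covers of algebraic curves. \emph{Compos. Math.} 159, 2023.

\bibitem{Kac} V.~G. Kac. \emph{Infinite dimensional Lie algebras}. Third edition, Cambridge University Press, 1990.

\bibitem{KKLN} A.~Kleinschmidt, R.~K\"ohl, R.~Lautenbacher and H.~Nicolai. Representations of involutory subalgebras of affine Kac--Moody algebras. arXiv:2102.00870.

\bibitem{KN} A.~Kleinschmidt and H.~Nicolai. On higher spin realizations of $K(E_{10})$. \emph{J. High Energy Phys.} 08:041, 2013.

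\bibitem{KNV} A.~Kleinschmidt, H.~Nicolai and A.~Vigan\`o. On spinorial representations of involutory subalgebras of Kac--Moody algebras. arXiv:1811.11659.

\bibitem{Koenig} B.~K\"onig. $\Lie k$-structure of basic representation of affine algebras. Preprint, 2024.

\bibitem{LK} R.~Lautenbacher and R.~K\"ohl. Higher spin representations of maximal compact subalgebras of simply laced Kac--Moody algebras. \emph{M\"unster J. Math.} 18:39--83, 2025.

\bibitem{NSS} E.~Neher, A.~Savage and P.~Senesi. Irreducible finite-dimensional representations of equivariant map algebras. \emph{Trans. Amer. Math. Soc.} 364:2619--2646, 2012.

\bibitem{TUY} A.~Tsuchiya, K.~Ueno and Y.~Yamada. Conformal field theory on universal family of stable curves with gauge symmetries. \emph{Adv. Stud. Pure Math.} 19:459--566, 1989.

\end{thebibliography}

\end{document}
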